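# Slow relaxation of quenched glasses: a power-law speed limit set by force balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench to zero temperature, the residual force $v(t)$ in a structural glass decays as a power law. The most recent explanation, descent in a stiffening single-particle cage, gives a power law over a finite window followed by exponential decay. Arguments that the power law lasts indefinitely have relied on the harmonic approximation. Here we show, without that approximation and at any initial temperature, that force balance imposes a power-law speed limit. We prove that any description of the quench that uses only a region of radius $R$, and reproduces the local stress with error $\epsilon$, obeys $Rv+\epsilon\ge c|K|R^{-D/2}$. Here $D$ is the dimension and $K$ is the bulk modulus of the quenched state. For time-stepped gradient descent with finite-range potentials, including the Kob–Andersen model, it follows that $v\ge c|K|t^{-(D+2)/2}$ up to times proportional to the box size. For the continuous-time flow, we prove an algebraic lower bound for smooth repulsive potentials in two and three dimensions, and for steep potentials under a stated condition on the local stiffness. In these settings an exponential tail is a finite-size effect whenever $K$ stays away from zero.

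**Introduction.** The simplest way to make a glass from a liquid is gradient descent (GD),

$$
\frac{d\mathbf r_i}{dt}=\mathbf F_i=-\frac{\partial V}{\partial \mathbf r_i},\tag{1}
$$

started from equilibrium at temperature $T$. Simulations of many models find

$$
v(t)=\Big\langle \frac1N\sum_i|\mathbf F_i|^2\Big\rangle^{1/2}\sim t^{-\beta}.\tag{2}
$$

We use the root mean square because the energy per particle then obeys $dE/dt=-v^2$ exactly. Four accounts of Eq. (2) are relevant here.

(i) *Saddles and marginal states.* Mean-field spin glasses relax algebraically from high temperatures, but exponentially below a state-following temperature [1,2].

(ii) *Localized rearrangements.* In jammed soft spheres, the decay is accompanied by the coarsening of regions of large non-affine motion [3].

(iii) *Phonons.* A harmonic solid with a Debye spectrum has $\beta=(D+2)/4$. From this and from simulations, Nishikawa *et al.* concluded that relaxation in finite dimensions is always algebraic [4]. Their calculation expands around a minimum, and so does not cover the rearrangements that they observe at every temperature.

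(iv) *A stiffening cage.* Qu, Pan and Jin [5] fitted the energy of the Kob–Andersen Lennard-Jones (KALJ) model to a one-dimensional potential diverging as $(x_c-x)^{-\gamma}$. They obtained $\beta=(\gamma+1)/(\gamma+2)$ at intermediate times and exponential decay at late times, and concluded that collective modes are not essential.

Accounts (iii) and (iv) disagree about late times, and neither is derived from the full many-body dynamics. We address this question with three results. First, we prove an inequality between the residual force and the size of any cage that describes the quench. Second, we deduce that time-stepped GD, like every local minimization algorithm, relaxes a solid no faster than a power law. Third, we extend the conclusion to Eq. (1) itself. We assume nothing about minima, normal modes or the rarity of rearrangements.

The physical idea is simple. The parent liquid has strain fluctuations of order $R^{-D/2}$ on scale $R$. A quench that acts only on shorter scales converts them into pressure differences, and these leave an unbalanced force of order $R^{-D/2-1}$.

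The proof combines this idea with known tools. Lemaître showed that force balance, isotropy and normal stress fluctuations imply long-range stress correlations in inherent states [6]. Our inequality is a dynamical counterpart in which normal fluctuations need not be assumed. Its main step is a classical Bogoliubov inequality of the kind used by Mermin [7]. Locality arguments have also been used to relate lengths and times in equilibrium glassy dynamics [8], to bound the speed of convex optimization [9], and to show that local transport preserves large-scale density fluctuations [10].

**Cages, stress and modulus.** We consider $N$ particles at density $\rho$ in a periodic cube of side $L$, with $D\ge2$ and $V=\sum_{i<j}u(r_{ij})$. The interaction range is the unit of length. The cutoff is smoothed, so that $u$ is $C^2$ for $r>0$. We treat two classes of potentials:

- *Steep:* as $r\to0$, the functions $u,u',u''$ are asymptotic to those of a positive multiple of $r^{-n}$, with $n>D$. KALJ and soft spheres belong to this class.
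- *Smooth:* $u(|\mathbf r|)$ is $C^2$ everywhere, $u\ge0$ and $u(0)>0$.

Mixtures are allowed, with all pair potentials in one class and a common $n$. We write $B_R$ for the ball of radius $R$ about the origin and $\|X\|_k=\langle|X|^k\rangle^{1/k}$. The positive constants $c,C$ do not depend on $t$, $R$ or $N$.

To probe elasticity, we allow the equilibrium configuration and its box to be shrunk by a factor $e^{-s}$ just before the quench, with $0\le s\le\delta$. The initial ensemble is then the Boltzmann distribution for the pair potential $u_s(r)=u(e^sr)$, with total energy $V_s$. It enters our inequality through one static average,

$$
I=\Big\|\sum_{i\in B_1}b_i\Big\|_2,\qquad b_i=1+\frac1T\sum_{j\ne i}\big(r_{ij}^2|u_s''|+r_{ij}|u_s'|\big).\tag{3}
$$

We take $I$ to be bounded as $N\to\infty$. This is proved for smooth potentials in Appendix C. For steep potentials it is a standing assumption on the parent liquid, of the standard superstability type [11].

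After the quench, the Irving–Kirkwood stress [12] is

$$
\Pi(\mathbf y)=\sum_{i<j}\mathbf f_{ij}\otimes\mathbf r_{ij}\int_0^1 g(\mathbf r_j+\lambda\mathbf r_{ij}-\mathbf y)\,d\lambda .\tag{4}
$$

Here $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, $\mathbf f_{ij}$ is the force of $j$ on $i$, and $g\ge0$ is a smooth radial function of unit integral supported in $B_1$. The pressure is $P=\langle\mathrm{tr}\,\Pi\rangle/D$.

A *cage of size $R$* is any rule $\hat\Pi$ that predicts $\Pi(0)$ from the initial configuration in $B_R$ alone. We require only that $\hat\Pi$ be a symmetric tensor with finite second moment, covariant under the symmetries of the cube. Relaxing one particle, or a cluster, among frozen neighbours is an example. The error, pressure and modulus of the cage are

$$
\epsilon=\|\Pi(0)-\hat\Pi\|_2,\qquad \hat P=\frac{\langle\mathrm{tr}\,\hat\Pi\rangle}{D},\qquad \hat K=\frac1D\frac{d\hat P}{ds}.\tag{5}
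$$

For the true quench we use the secant modulus

$$
K(t)=\frac{P(t;s=\delta)-P(t;s=0)}{D\delta}.\tag{6}
$$

A nonzero late-time value of $K$ means that the pressure of the inherent structures changes with density. Appendix D proves that $K(t)\ge c$ at all times for steep potentials and for an explicit family of smooth ones, provided that $\delta$ is large enough and the mean energy does not increase.

**An inequality between the residual force and the cage size.**

*Result 1. Consider any quench that commutes with translations, and any cage of size $R\ge1$ in a box of side at least $10R$. Let $N_B$ be the number of particles in $B_{2R}$ after the quench, and $\nu=R^{-D}\|N_B\|_2$. For each $s$,*

$$
|\hat K|\le C_D\,I^{1/2}R^{D/2}\big[(\rho\nu)^{1/2}R\,v+\epsilon\big],\tag{7}
$$

*where $\rho$ is the density at that $s$ and $C_D$ depends only on $D$.*

The proof compares two evaluations of one correlation function.

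*Step 1: deforming the liquid.* Let $\boldsymbol\zeta$ be a smooth periodic vector field, and let $\phi_h$ move the initial particles along it for a time $h$. For any square-integrable function $O$ of the initial configuration,

$$
\frac{d}{dh}\langle O\circ\phi_h\rangle\Big|_{h=0}=\langle OS_{\boldsymbol\zeta}\rangle,\qquad
S_{\boldsymbol\zeta}=\sum_i\Big[\frac{\boldsymbol\zeta(\mathbf r_i)\cdot\nabla_iV_s}{T}-\nabla\!\cdot\!\boldsymbol\zeta(\mathbf r_i)\Big].\tag{8}
$$

Only the Boltzmann weight is differentiated, so $O$ may depend chaotically, or even discontinuously, on the initial positions. If $\boldsymbol\zeta$ is supported in $B_{4R}$ and $|\nabla^k\boldsymbol\zeta|\le CR^{1-k}$ for $k=0,1,2$, then

$$
\|S_{\boldsymbol\zeta}\|_2^2\le\|S_{\boldsymbol\zeta}\|_4^2\le CIR^D.\tag{9}
$$

Equations (8) and (9) are proved in Appendix A.

*Step 2: the response of the cage.* Define the linear map $\mathcal R[\boldsymbol\zeta]=\langle\hat\Pi S_{\boldsymbol\zeta}\rangle$. By Eq. (8), it vanishes when $\boldsymbol\zeta$ vanishes near $B_R$. It therefore depends only on the field near $B_R$, and can be evaluated on polynomials in the position $\mathbf z$. Three cases are needed.

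(a) A constant field gives zero, because the initial forces sum to zero.

(b) The field $-\mathbf z$ acts on $B_R$ as an increase of $s$. Cubic symmetry makes the response a multiple of the identity, so $\mathcal R[\mathbf z]=-D\hat K\,\mathbb 1$.

(c) An infinitesimal rotation gives zero. Indeed, a rotation in the plane of axes $a,b$ changes sign when either axis is reflected, so only the $ab$ and $ba$ entries of the response can be nonzero. It also changes sign when the axes are exchanged, so these entries are opposite. Since $\hat\Pi$ is symmetric, both vanish.

Now fix a unit vector $\mathbf e$ and take the special conformal field

$$
\boldsymbol\eta(\mathbf x)=\frac1R\Big[(\mathbf e\cdot\mathbf x)\,\mathbf x-\tfrac12|\mathbf x|^2\mathbf e\Big]\tag{10}
$$

on $B_{3R}$, cut off smoothly outside $B_{4R}$. It satisfies the conditions of Eq. (9). Around a point $\mathbf y$,

$$
\boldsymbol\eta(\mathbf y+\mathbf z)=\boldsymbol\eta(\mathbf y)+\frac{\mathbf e\cdot\mathbf y}{R}\,\mathbf z+\frac{(\mathbf e\cdot\mathbf z)\mathbf y-(\mathbf y\cdot\mathbf z)\mathbf e}{R}+\boldsymbol\eta(\mathbf z).
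$$

The four terms are a translation, a dilation, a rotation and a term independent of $\mathbf y$. Let $\hat\Pi(\mathbf y)$ be the cage centred at $\mathbf y$. Translation invariance and (a)–(c) give, exactly,

$$
\langle\hat\Pi(\mathbf y)S_{\boldsymbol\eta}\rangle=-D\hat K\,\frac{\mathbf e\cdot\mathbf y}{R}\,\mathbb 1+X,\qquad|\mathbf y|\le R,\tag{11}
$$

with a constant tensor $X$. The cage thus responds with a uniform pressure gradient.

*Step 3: force balance.* Let $\psi(\mathbf y)=\psi_0(\mathbf y/R)$, where $\psi_0\ge0$ is a fixed smooth bump in $B_1$. By Newton's third law and Eq. (4), the smoothed total force after the quench is

$$
A=\sum_i(g*\psi)(\mathbf r_i)\,\mathbf e\cdot\mathbf F_i=\int\mathbf e\cdot\Pi(\mathbf y)\nabla\psi(\mathbf y)\,d\mathbf y .\tag{12}
$$

Let $\hat A$ be the same integral with $\hat\Pi$ in place of $\Pi$. Inserting Eq. (11) and integrating by parts gives

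$$
\langle\hat AS_{\boldsymbol\eta}\rangle=\frac{D\hat K}{R}\int\psi=c\,\hat KR^{D-1}.\tag{13}
$$

We now bound the left side. Since $\|A-\hat A\|_2\le C\epsilon R^{D-1}$, Eq. (9) gives

$$
|\langle(A-\hat A)S_{\boldsymbol\eta}\rangle|\le C\epsilon\,I^{1/2}R^{3D/2-1}.\tag{14}
$$

The first form of Eq. (12) gives $A^2\le CN_B\sum_{i\in B_{2R}}|\mathbf F_i|^2$. By translation invariance the last sum has mean $\rho|B_{2R}|v^2$. Two applications of the Cauchy–Schwarz inequality yield

$$
|\langle AS_{\boldsymbol\eta}\rangle|\le C(\rho R^Dv^2)^{1/2}\big(\|N_B\|_2\|S_{\boldsymbol\eta}\|_4^2\big)^{1/2}\le C(\rho\nu I)^{1/2}R^{3D/2}v.\tag{15}
$$

Equations (13)–(15) prove Eq. (7). ∎

To replace $\hat K$ by the true modulus, we use the same cage for all $s\in[0,\delta]$. Define $\bar v^2=\delta^{-1}\int_0^\delta v^2ds$ and $\bar\epsilon=\sup_s\epsilon$. Integrating Eq. (7) over $s$, and using $|P-\hat P|\le\epsilon$ at the two ends, gives

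$$
R\,\bar v+\bar\epsilon\ \ge\ c\,|K|\,R^{-D/2}.\tag{16}
$$

The constant depends on $\delta$ and on upper bounds for $\rho$, $I$ and $\nu$. For Eq. (1), $\nu$ is bounded at all times because the energy decreases (Appendix D). Equation (16) therefore holds for the exact GD flow of both classes of potentials.

**Algebraic relaxation under time stepping.** Simulations follow Eq. (1) in discrete steps. We call an algorithm *local* if, at each step, every particle moves by at most $1/4$ according to a rule that involves only particles within unit distance. The rule must respect translations and the symmetries of the cube. Particles may carry memory variables that start at zero, such as momenta.

One example is the Euler step $\Delta t\,\mathbf F_i$, with its length capped at $\frac14\min(1,d_i)$, where $d_i$ is the distance to the nearest neighbour. The cap acts only on exceptionally large forces when $\Delta t$ is small. It prevents any pair distance from more than halving in one step. All inverse moments of pair distances are finite in equilibrium for steep potentials, so the stress keeps a finite second moment.

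*Result 2. Consider a local algorithm whose stress has a finite second moment, started from equilibrium at any $T>0$. After $m$ steps, with $1\le m\le L/40$,*

$$
v(m)\ge c\,|K_0(m)|\,m^{-(D+2)/2},\qquad K_0=\frac1D\frac{\partial P}{\partial s}\Big|_{s=0}.\tag{17}
$$

*The constant depends only on $D$ and on static averages of the parent liquid. The same bound holds for $\bar v$ and $K$ when $m\le e^{-\delta}L/40$.*

The configuration in $B_r$ after a step is determined by that in $B_{r+5/4}$ before it. The stress $\Pi(0)$ involves only particles in $B_2$. After $m$ steps it is therefore determined by the initial configuration in $B_R$, with $R=4m$. The algorithm is then its own cage, with $\epsilon=0$ and $\hat K=K_0$. No particle has moved farther than $R$, so $N_B$ is at most the initial number in $B_{3R}$, and $\nu\le CI$. Equations (7) and (16) give the result. ∎

For the Euler scheme $m=t/\Delta t$. In the limit of large systems, a KALJ glass with nonvanishing modulus therefore relaxes neither exponentially nor as a stretched exponential, at any initial temperature. Any asymptotic exponent obeys

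$$
\beta\le\frac{D+2}{2}.\tag{18}
$$

Result 2 also locates the exponential tail seen in finite samples. Suppose that $|K_0|\ge c$ and that $v\le Ce^{-m/m_*}$ for all $m$. Taking $m\approx L/40$ in Eq. (17) gives $m_*\ge cL/\ln L$, so the decay time diverges with the system size.

**Continuous-time dynamics.** Under Eq. (1), influence spreads at a speed set by the local stiffness. Define

$$
\kappa(r)=1+\sup_{r'\ge r}\big(|u''(r')|+|u'(r')|/r'\big).
$$

Let $n_t$ be the largest number of particles found in $B_3$ during $[0,t]$. Let $\kappa_t$ be the value of $\kappa$ at the smallest pair distance found there, or $1$ if there is no pair. We say that the stiffness grows with exponent at most $\theta\ge0$ if

$$
\sup_s\|n_t\|_k\ \sup_s\|\kappa_t\|_k\le C_k\,t^\theta\quad\text{for all }k\ge1,\ t\ge1,\tag{19}
$$

uniformly in $L$. The case $\theta=0$ says that local densities and closest approaches keep bounded moments during the descent.

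*Result 3. Suppose that Eq. (19) holds, and let $\mu>1+\theta$. For $t\ge C$ and $L\ge Ct^\mu$, the solution of Eq. (1) satisfies*

$$
\bar v(t)\ge c\,\big(|K(t)|-C/t\big)\,t^{-\mu(D+2)/2}.\tag{20}
$$

*For smooth potentials in $D=2$ and $D=3$, Eq. (19) holds at every temperature and density, with $\theta=D/(4-D)$.*

Appendix B constructs a cage of size $R=Ct^\mu$ with $R^{D/2}\bar\epsilon\le C/t$. Equation (20) then follows from Eq. (16). Appendix C proves the last statement. ∎

The dissipated energy $\int\bar v^2dt$ is finite. Hence, if $K$ stays away from zero and $\bar v\sim t^{-\beta}$,

$$
\frac12\le\beta\le(1+\theta)\frac{D+2}{2}.\tag{21}
$$

For the smooth potentials of Appendix D, every hypothesis is verified. These are many-body gradient flows for which an algebraic lower bound holds unconditionally. For steep potentials we have not proved Eq. (19), so Result 3 is conditional in that case.

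**Growth of the cage.** Equation (16) constrains cage descriptions of Eq. (1) without any use of Eq. (19). For a cage of fixed size, the error cannot fall below $c|K|R^{-D/2}$ once the forces have vanished. Conversely, a cage whose error is less than half of this value must have

$$
R\ge c\,(|K|/\bar v)^{2/(D+2)}.\tag{22}
$$

If $\bar v\sim t^{-\beta}$, the cage must grow at least as fast as $t^{2\beta/(D+2)}$. Collective motion on growing scales is thus necessary for reaching force balance. The length $R$ measures dependence on the initial state. It differs from the velocity correlation length, for which Ref. [5] reports logarithmic growth.

**Harmonic limit.** The harmonic approximation, which enters none of the proofs, provides a check on the power of $R$. Consider an update that multiplies each mode of stiffness $\lambda$ by $p(\lambda)$. For a Debye spectrum and thermal initial conditions,

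$$
v^2\propto T\int\lambda^{D/2}p(\lambda)^2\,d\lambda .
$$

For GD, $p=e^{-\lambda t}$ gives $v\sim t^{-(D+2)/4}$. Influence spreads diffusively, $R\sim t^{1/2}$ up to logarithms, so Eq. (22) is saturated. This is the exponent measured at low temperature in Ref. [4].

A local algorithm with momentum can instead realize a polynomial $p$ of degree $m$. Powers of the Fejér kernel give $p(0)=1$ and $|p|\le\min\{1,C(m^2\lambda)^{-q}\}$ for any fixed $q$. For large $q$ this yields $v\sim m^{-(D+2)/2}$. Within the harmonic theory, the exponent in Result 2 is therefore optimal among local algorithms.

**Discussion.** A stiffening cage may well control the early descent, and our bounds do not contradict the fits of Ref. [5]. They show that this mechanism cannot complete the relaxation. A solid must balance the pressure differences inherited from the liquid on every scale, and local dynamics takes a time growing with the scale to do so. The algebraic relaxation proposed in Ref. [4] thus survives, as a lower bound, arbitrary anharmonicity and rearrangements.

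The hypotheses also identify where exponential relaxation can occur. Unjammed spheres end with $K=0$, and mean-field models have no finite-dimensional geometry in which influence must travel.

Several questions remain open. We obtain bounds on $\beta$, not its value, and the measured exponents lie well below Eq. (18). Equation (22) would lower the bound for GD to the phonon value $(D+2)/4$ if influence could be shown to spread diffusively in the presence of rearrangements. Our finite-range assumption excludes the Coulomb forces of silica. Finally, minimizers that use global scalar products, such as conjugate gradients, obey Result 1 but are not covered by Result 2.

## Methods

*Appendix A: Deformations of the Boltzmann distribution.* Let $p\propto e^{-V_s/T}$ be the initial density, and let $p_h$ be its image under $\phi_h$. The continuity equation gives $\partial_hp_h|_{h=0}=pS_{\boldsymbol\zeta}$. Equation (8) follows once $(p_h/p-1)/h$ is dominated by a square-integrable function.

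For smooth potentials this quotient is bounded. For steep ones, let $U=\sum r_{ij}^{-n}$, summed over pairs with $r_{ij}<1$. The flow changes each pair distance by a factor $1+O(h)$. At fixed $N$ the quotient is therefore at most $C_N(1+U)e^{C_N|h|U}$, whereas $p\le C_Ne^{-cU}$. This gives the required domination for small $h$.

Write $S=S_{\boldsymbol\zeta}$ and $\mathcal L=\sum_i\boldsymbol\zeta(\mathbf r_i)\cdot\nabla_i$. Integration by parts gives $\langle OS\rangle=\langle\mathcal LO\rangle$. With $O=S^3$,

$$
\langle S^4\rangle=3\langle S^2\mathcal LS\rangle\le3\langle S^4\rangle^{1/2}\|\mathcal LS\|_2,
$$

so $\|S\|_4^2\le3\|\mathcal LS\|_2$. Denoting by $\Delta$ the difference across a pair,

$$
\mathcal LS=\frac1T\sum_{i<j}\Big[\Delta\boldsymbol\zeta\cdot\nabla\nabla u_s\,\Delta\boldsymbol\zeta+\nabla u_s\cdot\Delta\big((\boldsymbol\zeta\cdot\nabla)\boldsymbol\zeta\big)\Big]-\sum_i\boldsymbol\zeta\cdot\nabla(\nabla\!\cdot\!\boldsymbol\zeta).
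$$

Both differences are at most $Cr_{ij}$, and each term of the last sum is bounded. Hence $|\mathcal LS|\le C\sum_{i\in B_{4R}}b_i$. Covering $B_{4R}$ with $CR^D$ unit balls gives $\|\mathcal LS\|_2\le CIR^D$, which proves Eq. (9).

*Appendix B: A cage for the continuous flow.* The argument is a classical light-cone estimate in the spirit of Ref. [13]. Write $\mu=1+\theta+2a$, with $a>0$. For a large $k$ to be chosen below, set

$$
n_*=t^a\sup_s\|n_t\|_k,\qquad\kappa_*=t^a\sup_s\|\kappa_t\|_k,\qquad\Lambda=n_*\kappa_* .
$$

By Eq. (19), we can take $R=Ct^\mu\ge42\Lambda t$.

Let $r_0=\inf\{r:\kappa(r)\le\kappa_*\}$. Replace the pair force inside $r_0$ by the linear function of $\mathbf r$ that matches it at $r_0$. The modified force is central, bounded by $\kappa_*$ and $\kappa_*$-Lipschitz.

The cage keeps only the particles initially in $B_R$. It evolves them with the modified force, projecting each velocity onto the ball of radius $\Lambda$. Call their positions $\hat{\mathbf r}_i$, and let $\hat\Pi$ be their stress at the origin at time $t$, computed with the modified force. This rule is covariant and does not depend on $s$.

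Cover $B_R$ with $CR^D$ unit balls. Let $G$ be the event that $n_t\le n_*$ and $\kappa_t\le\kappa_*$ around each of their centres. By Markov's inequality, $\Pr(G^c)\le CR^Dt^{-ak}$. On $G$, each particle in $B_R$ has at most $n_*$ particles within distance $2$, and none closer than $r_0$. Its speed is at most $\Lambda$, and neither the modification nor the projection changes its true velocity.

Call a particle *inner* if it starts in $B_{R-\Lambda t}$. On $G$, in both evolutions, inner particles remain in $B_R$ and all others remain outside $B_{R-2\Lambda t}$. For inner particles define

$$
a_i=\min(|\mathbf r_i|,|\hat{\mathbf r}_i|),\qquad \xi_i=\min\big(\tfrac12,|\mathbf r_i-\hat{\mathbf r}_i|\big),\qquad Q=\max_ie^{-a_i}\xi_i ,
$$

and put $R'=R-2\Lambda t-2$.

Take $i$ with $a_i<R'$ and $\xi_i<1/2$. Every $j$ that interacts with $i$ in either evolution is inner and has $a_j\le a_i+3/2$. Let $\xi$ be the largest $\xi_j$ among these particles and $i$ itself, so that $\xi\le e^{a_i+3/2}Q$. There are two cases.

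- If $\xi<1/2$, all these particles lie within distance $2$ of $\mathbf r_i$, so there are at most $n_*$ of them. The two velocities of $i$ then differ by at most $2\Lambda\xi$.
- If $\xi=1/2$, the two velocities differ by at most $2\Lambda=4\Lambda\xi$.

Since $|\dot a_i|\le\Lambda$, the time derivative of $e^{-a_i}\xi_i$ is at most $(1+4e^{3/2})\Lambda Q\le19\Lambda Q$. The same bound holds almost everywhere when $\xi_i=1/2$. Particles with $a_i\ge R'$ contribute less than $e^{-R'}$ to $Q$. Applying Gronwall's inequality to $\max(Q,e^{-R'})$, with $Q(0)=0$, gives

$$
Q(t)\le e^{19\Lambda t-R'}\le e^{2-R/2}.
$$

Each term of $\Pi(0)$ is $C\kappa_*$-Lipschitz and involves only particles in $B_2$. For large $t$ we conclude that $|\Pi(0)-\hat\Pi|\le C\kappa_*n_*^2e^{-R/2}$ on $G$.

Off $G$, we use $|\Pi(0)|\le C\kappa_tn_t^2$ and $|\hat\Pi|\le C\kappa_*N_0^2$, where $N_0$ is the initial number of particles in $B_R$. By Eq. (19), their fourth moments are bounded by a power of $t$ that does not depend on $k$. Hölder's inequality gives

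$$
\bar\epsilon\le C\kappa_*n_*^2e^{-R/2}+C_k\,t^{\,b-ak/4},
$$

with $b$ independent of $k$. For large enough $k$, this yields $R^{D/2}\bar\epsilon\le C/t$.

*Appendix C: Local density for smooth potentials.* We first bound the initial moments. Let $Z_j$ be the configurational integral of $j$ particles, and let $J=\int u\,d\mathbf r$ (the largest such integral, for a mixture). Jensen's inequality gives $Z_j/Z_{j-1}\ge L^De^{-\rho J/T}$. Since $u\ge0$, the $k$-point density is at most

$$
N^kZ_{N-k}/Z_N\le(\rho e^{\rho J/T})^k.\tag{23}
$$

All moments of local particle numbers, and hence $I$, are therefore bounded uniformly in $N$ and $s$.

For later times we adapt the local-energy method of Fritz [14]. Extend the configuration periodically to $\mathbb R^D$. For $\ell\ge1$ define

$$
w(\mathbf x)=e^{-\sqrt{1+|\mathbf x|^2/\ell^2}},\qquad W_\ell=\sum_iw_ih_i,\qquad h_i=\sum_ju(r_{ij}),
$$

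where $w_i=w(\mathbf r_i)$ and the last sum includes $j=i$. Let $N_i$ count the particles within unit distance of $i$, including $i$. Equation (1) gives

$$
\dot W_\ell=-2\sum_iw_i|\mathbf F_i|^2+\sum_ih_i\nabla w_i\cdot\mathbf F_i+\sum_{i,j}(w_j-w_i)\nabla u(\mathbf r_{ij})\cdot\mathbf F_i .
$$

Because $|\nabla w|\le w/\ell$, the last two sums are bounded by $C\ell^{-1}\sum_iw_iN_i|\mathbf F_i|$. Completing the square gives $\dot W_\ell\le C\ell^{-2}\sum_iw_iN_i^2$.

Divide space into cubic cells so small that $u\ge u(0)/2$ within each, and let $m_c$ be their occupation numbers. With $w_c$ the weight at the centre of a cell,

$$
c\sum_cw_cm_c^2\le W_\ell\le C\sum_cw_cm_c^2,\qquad \dot W_\ell\le C\ell^{-2}\sum_cw_cm_c^3 .
$$

Fix $\ell_0\ge1$ and let $M=\sup_{\ell\ge\ell_0}W_\ell/\ell^D$. For $r\ge\ell_0$, the cells in $B_r$ satisfy $\sum m_c^2\le CMr^D$, and hence $\sum m_c^3\le C(Mr^D)^{3/2}$. Summing over shells of thickness $\ell$ gives $\dot W_\ell\le C\ell^{-2}(M\ell^D)^{3/2}$. For $D<4$ it follows that

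$$
M(t)\le M(0)+C\ell_0^{D/2-2}\int_0^tM^{3/2}\,dt' .
$$

Let $M_0=1+\sup_{\ell\ge1}W_\ell(0)/\ell^D$, and choose $\ell_0=(CtM_0^{1/2})^{2/(4-D)}$ with a large constant $C$. Then $M\le4M_0$ throughout $[0,t]$, and

$$
n_t\le C(M_0\ell_0^D)^{1/2}\le C\,t^{D/(4-D)}M_0^{2/(4-D)}.
$$

The variable $M_0-1$ is bounded by a constant times the largest average of the initial $m_c^2$ over balls about the origin. Wiener's maximal inequality [15] states that, for a stationary field and $k>1$, the $k$-norm of this largest average is at most a constant times the $k$-norm of the field. By Eq. (23), $M_0$ therefore has bounded moments of all orders. Since $\kappa_t$ is bounded, Eq. (19) holds with $\theta=D/(4-D)$.

*Appendix D: Bounded density and nonzero modulus.* Let $\Omega$ be the volume of the box, and divide it into cubic cells of diameter between $1/2$ and $1$.

For steep potentials, split a cell containing $m_c\ge2$ particles into at most $m_c/2$ equal subcubes, as small as possible. At least $m_c/2$ pairs share a subcube, and each such pair is closer than $Cm_c^{-1/D}$. Hence

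$$
U\ge\sum_c\big(c\,m_c^{1+n/D}-C\big).\tag{24}
$$

The number of interacting pairs is at most $C\sum_cm_c^2$. Since $n>D$, this is at most an arbitrarily small multiple of $U$ plus a constant times $\Omega$. On $(0,1)$, both $u$ and $-ru'$ lie between $cr^{-n}-C$ and $Cr^{-n}$. Thus both $V$ and the virial $-\sum r_{ij}u'(r_{ij})$ lie between $cU-C\Omega$ and $CU$.

This has two consequences. First, $\sum_cm_c^2\le CV+C\Omega$, so a bound on the mean energy bounds $\nu$. For smooth potentials the same inequality follows from $u\ge0$ and $u(0)>0$.

Second, $P\le C\langle V\rangle/\Omega+C$, while Eq. (24) and convexity give $P\ge c\rho^{1+n/D}-C$ for every configuration. If the mean energy does not increase, $P(t;0)$ is bounded uniformly in time. For large enough $\delta$, $P(t;\delta)$ exceeds this bound by at least $1$ at all times, so $K(t)\ge c$.

For a smooth example, take one species with $u'<0$ on $(0,1)$ and $J<u(0)|B_{1/2}|$. The potential $u=(1-r^2)^k$ with large $k$ qualifies. Let $\rho_\delta=\rho e^{D\delta}$, and count ordered pairs per unit volume, including $i=j$.

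Apply the Cauchy–Schwarz inequality to the sum of the indicator functions of balls of radius $(1-a)/2$ about the particles. It shows that at least $\rho_\delta^2|B_{(1-a)/2}|$ pairs are closer than $1-a$. By Eq. (23) and the decrease of the energy, the mean number closer than $a$ is at most

$$
\big[\rho_\delta^2Je^{2\rho J/T}+\rho_\delta u(0)\big]/u(a).
$$

For small $a$, small $\rho/T$ and large $\delta$, at least $c\rho_\delta^2$ pairs therefore have separations in $[a,1-a]$. Each contributes at least a fixed positive amount to the virial, and no pair contributes a negative amount. Hence $P(t;\delta)\ge c\rho_\delta^2$. Since $P(t;0)\le C\langle\sum_cm_c^2\rangle/\Omega$ is bounded, $K(t)\ge c$ at all times once $\delta$ is large enough.
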